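# Lifetime of frozen walls and prolonged revivals in chains of multispecies Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Cs–Rb Rydberg chains have shown frozen walls that separate oscillating fragments, for tens of atoms and times up to $150/\Omega$. We study how long this behavior lasts in arbitrarily long chains with the full van der Waals interaction. For a strong interaction $V$ and a smooth quench, we prove that the walls outlive every power of $V/\Omega$. They shield a fragment for a time of order $1/J$, where $J$ is the coupling across a wall. For single-atom fragments this time is sharp, except near two detunings. There the coupling is known to average to a Heisenberg interaction, which accounts for times up to $\Omega/J^2$. We prove that a small further shift of the global Rb detuning carries the revivals past that scale, to at least $(\Omega/J^2)(\Omega/J)^{1/4}$. For fragments $d$ sites apart and $V=d^2\Omega$, the lifetime rises from order $d^4/\Omega$ to at least order $d^9/\Omega$.

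**Introduction.** Rydberg blockade can slow thermalization and produce many-body revivals [1]. Dual-species arrays add independent control of two kinds of atoms [2]. Soto-Garcia and Chepiga [3] found numerically that such chains split into frozen walls and oscillating fragments, either through Cs–Rb attraction or through a species-selective quench. They interpreted the fragments as protected sectors and left the long-time behavior open.

Existing theorems do not directly settle this question. Prethermalization bounds [4,5] need a perturbation that is small compared with $V$, whereas the van der Waals tails are a fixed fraction of $V$. Barriers have been treated rigorously for nearest-neighbor interactions [6] and numerically for junctions of constrained chains [7].

The closest precedent for prolonging the revivals is due to Ciavarella *et al.* [8]. They showed that a strong field at the Lee–Goldburg angle [9] turns an Ising coupling $J$ into a Heisenberg coupling, under which a uniform magnetization does not relax [10]. The corrections are of order $J^2/\Omega$, so this argument stops at times of order $\Omega/J^2$.

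In this work, we first prove freezing and shielding uniformly in the chain length. We then show that the protection of the revivals generically ends at $t\sim1/J$. Finally, we prove that a static global detuning extends it beyond $\Omega/J^2$. The proofs are in the End Matter.

**The model.** We consider
$$H(t)=E-\frac{\Omega}{2}f(t/t_0)\sum_j\sigma^x_j,\qquad E=\sum_{i<j}V_{ij}n_in_j-\sum_j\Delta_jn_j .\tag{1}$$
Here $n_j$ projects on the Rydberg state $|r\rangle$, and $|g\rangle$ is the ground state. The fixed smooth function $f$ equals 0 for arguments $\le0$ and 1 for arguments $\ge1$. We set $\eta=\Omega/V$ and $t_0=(\Omega V)^{-1/2}$, so the quench is sudden for the fragments and slow for the walls.

Each atom is labeled *frozen* or *active*. The walls are *intact* when the frozen atoms form a prescribed pattern of $g$ and $r$, and they are intact at $t=0$. We make three assumptions.

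- **(A1)** $|V_{ij}|\le V/|i-j|^6$ and $|\Delta_j|\le2V$.
- **(A2)** Starting from intact walls, flipping any nonempty finite set of frozen atoms raises $E$ by at least $\gamma V$, for every active configuration.
- **(A3)** With intact walls, flipping one active atom changes $E$ by at most $K\Omega$.

Our main examples have even period $d\ge6$, couplings $|V_{ij}|=V/|i-j|^6$, and one active Rb atom at site 0 of each cell.

- **Attractive chain.** Sites $\pm1$, the flanks, hold Rb in $g$. Sites $2,\dots,d-2$ hold the wall Rb–Cs–Rb–⋯–Cs–Rb, all in $r$. Only Cs–Rb pairs attract, and $\Delta_{\rm Cs}=0$. The case $d=6$ is the Cs–Rb$_5$ chain of Ref. [3].
- **Repulsive chain.** Odd sites hold Rb in $g$, and the remaining frozen sites hold Cs in $r$. All pairs repel, and Cs is pinned by $\Delta_{\rm Cs}=V$, as in a species-selective quench.

Let $\Phi$ be the static shift that intact walls exert on an active atom. We take a global Rb detuning $\Delta$ with $|\Delta-\Phi|\le2\Omega$ and define
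$$J=V/d^6,\qquad \varepsilon=J/\Omega .$$
For small $\eta$ and $\varepsilon$, both chains satisfy (A1)–(A3) with $\gamma=1/5$ and $K=5$. Larger fragments satisfy (A3) when their internal interactions are of order $\Omega$ and light shifts cancel the static field of the walls.

**Frozen walls and shielding.** Let $X$ be a block of active atoms, and put
$$\Gamma=V\sum_{x\in X}\ \sum_{y\notin X,\ y\text{ active}}|x-y|^{-6}.$$

**Theorem 1.** *Assume (A1)–(A3) in a chain of any finite length, with any initial state of the active atoms. Fix $p\ge1$. For $Vt\le\eta^{-p}$, each frozen atom is flipped with probability at most $C\eta^2$, and the reduced state of $X$ obeys*
$$\big\|\rho_X(t)-e^{-ih_Xt}\rho_X(0)e^{ih_Xt}\big\|_1\le C(\sqrt\eta+\Gamma t).\tag{2}$$
*The operator $h_X$ is independent of the initial state. It is within $C\Omega^2/V$ of the Hamiltonian of $X$ alone between rigid walls. The constant $C$ depends only on $p,\gamma,K,f$ and $|X|$.*

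For fragments of bounded size separated by $d$ sites, $\Gamma$ is of order $J$. The theorem concerns large $V/\Omega$. At the coupling used in Ref. [3], a weaker statement holds for all times.

**Proposition.** *Take a Cs–Rb$_5$ ring of at least three cells, with $V=1.2^6\,\Omega$ and zero detunings. Start with intact walls and all active atoms in $|r\rangle$, and switch on the drive suddenly. Then $\langle n_{\rm Cs}(t)\rangle>2/3$ for every $t$.*

Energy conservation alone gives this bound, so persistent high-density stripes need not imply isolated fragments.

**Decay of the revivals.** From now on we take either periodic chain at infinite length, with every active atom initially in $|r\rangle$. We fix $0<\beta<6$, set $V=d^{\beta}\Omega$, and take $d$ large. Then $\eta=d^{-\beta}$ and $\varepsilon=d^{\beta-6}$ are both small. Constants depend only on $\beta$ and $f$.

Let $G_j$ be the cost of flipping the frozen atom $j$. Denote its value by $G_j^{0}$ when no active atom is excited, and by $G_j^{1}$ when only the one at the origin is. Virtual flips shift the active level by
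$$\chi=\frac{\Omega^2}{4}\sum_j\Big(\frac1{G_j^{0}}-\frac1{G_j^{1}}\Big).$$
In the End Matter we construct a dressed Rabi frequency and a dressed detuning, both continuous in $\Delta$:
$$\Omega'=\Omega\,[1+O(\eta^2)],\qquad \delta=\Delta-\Phi-\chi+O(J+\Omega\eta^2).\tag{3}$$
Put $\omega=\sqrt{\Omega'^2+\delta^2}$, $\cos\theta=\delta/\omega$, $\sin\theta=\Omega'/\omega$ and $\kappa=(3\cos^2\theta-1)/2$.

**Theorem 2.** *For every active atom and $Jt\le1$,*
$$\Big|\langle n(t)\rangle-1+\sin^2\theta\,\sin^2\tfrac{\omega t}{2}\Big|\le C(\sqrt\eta+\varepsilon+Jt),\tag{4}$$
$$\langle n(t)\rangle\le1-\tfrac18\kappa^2\sin^4\theta\,(Jt)^2+C\big[\sqrt\eta+\varepsilon+(Jt)^3\big].\tag{5}$$

Define the revival lifetime as the time up to which $\langle n\rangle$ returns, in every period, to within a small fixed tolerance of 1. If $\kappa$ stays away from zero, Eqs. (4) and (5) show that this lifetime is exactly of order $1/J$. This includes the resonant drive, $\kappa=-1/2$. The revivals therefore fade long before the walls melt.

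**Prolonged revivals.** The quadratic loss in Eq. (5) vanishes at $\delta=\pm\Omega'/\sqrt2$, which is the Heisenberg point of Ref. [8]. Our main result holds slightly on the resonant side of this point.

**Theorem 3.** *Let $2\le\beta<6$. There is a constant $b$ such that, whenever $b\varepsilon\le-\kappa\le2b\varepsilon$, every active atom obeys*
$$\Big|\langle n(t)\rangle-1+\tfrac23\sin^2\tfrac{\tilde\omega t}{2}\Big|\le C\big(\sqrt\eta+\varepsilon+\varepsilon^{5/4}Jt\big)\tag{6}$$
*for all $t\ge0$, with $\tilde\omega=\omega+O(J\varepsilon)$.*

By Eq. (3) and continuity, the condition holds on intervals of detunings located at
$$\Delta=\Phi+\chi\pm\Omega/\sqrt2+O(J).\tag{7}$$
The lifetime is then at least of order $J^{-1}(\Omega/J)^{5/4}$. For $\beta=2$ this is $d^9/\Omega$, compared with $d^4/\Omega$ for the same chain on resonance. No choice of $\beta$ gives more than $d^6/\Omega$ on resonance.

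The mechanism is energy conservation in the rotating frame. The Heisenberg coupling penalizes differences between neighboring fragments. The small negative $\kappa$ penalizes long-wavelength fluctuations of the spin component along the dressed field, and these fluctuations are what dephase the oscillation. Unlike protection by a many-body gap [11], the argument works in a gapless infinite chain.

## Discussion

The fragmentation reported in Ref. [3] involves two distinct times. At strong coupling the walls outlive every power of $V/\Omega$, while generic revivals last only for a time of order $1/J$. Changing one global detuning lengthens the second time by a factor of at least order $(\Omega/J)^{5/4}$, with an oscillation depth of $2/3$.

We have not computed the constants in Theorems 1–3, so they do not certify the simulated point $d=6$, $V\approx3\Omega$. Extrapolating the leading terms to that point gives $1/J\approx1.6\times10^4/\Omega$, which would explain the absence of decay up to $150/\Omega$. It also places one of the detunings (7) near $-0.6\,\Omega$.

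All results concern closed systems with initially intact walls, and Theorems 2 and 3 concern single-atom fragments. We do not know whether the exponent $5/4$ is optimal, or whether larger fragments admit a similar detuning.

## End Matter

**Energy cost of breaking a wall.** Flip a set $S$ of frozen atoms.

In the intact attractive chain, every Cs–Rb bond is doubly excited and no Rb–Rb bond is. Each bond that departs from this costs $V$. Charge each flipped wall atom to an adjacent Cs–Rb bond. Charge a flipped flank to its bond with the wall or, if its wall neighbor is also flipped, to that neighbor's Cs–Rb bond. Every charged bond costs $V$ and is charged at most three times.

In the repulsive chain, a flipped Cs atom costs $V$, shared with at most two flipped Rb neighbors. Any other flipped Rb atom has an excited Cs neighbor and costs at least $V$.

Both counts give at least $V|S|/3$. The tails and the Rb detuning contribute at most $2[\zeta(6)-1]V+|\Delta|<0.09V$ per flipped atom, which proves (A2). Flipping an active atom changes $E$ by at most $2\Omega+2\zeta(6)J$, which proves (A3).

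**Reduction to a finite system.**

**Lemma 1.** *Assume (A1), and let $Vt\le\Theta$ with $\Theta\ge1$. Up to an error $C\|O\|\Theta^{-2}$, the evolution of a local observable $O$ depends only on the terms of $H$ inside an interval $\Lambda$ of radius $C_0\Theta^2$ around it.*

*Proof.* Keep only the terms inside $\Lambda$ that have range at most $\Theta$. They satisfy $\sum_j|V_{ij}|e^{|i-j|/\Theta}\le CV$. For the truncated evolution, the Lieb–Robinson bound [12] therefore gives
$$\|[O(t),Y]\|\le C\|O\|\|Y\|\,e^{C_1Vt-{\rm dist}(O,Y)/\Theta}.$$
Apply Duhamel's formula to the omitted terms that touch $\Lambda$. Those of range above $\Theta$ have total norm at most $CV\Theta^2\Theta^{-5}$ and contribute $C\|O\|\Theta^{-2}$. The others cross an edge of $\Lambda$ and contribute $C\|O\|\Theta e^{-\Theta}$ for large $C_0$. ∎

**Elimination of the walls.** We use a local, time-dependent Schrieffer–Wolff expansion [13], keeping all tails in the unperturbed energy.

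A *term* is a product $\sigma^x_TF$ of flips on a set $T$ and a diagonal operator $F$. It comes with a support $Z$ containing all sites on which it acts. Let $w(r)=(1+|r|)^{-6}$. A sum of terms $Y$ is *local* if, for every $k$, the norm
$$\|Y\|_k=\max_{x,y}\frac1{w(x-y)}\sum_{Z\ni x,y}|Z|^k\|Y_Z\|$$
is bounded independently of $\eta$, $d$ and the system size. By (A1), $E/V$ is local.

Only overlapping terms fail to commute, and
$$\sum_zw(x-z)w(z-y)\le Cw(x-y).\tag{8}$$
Hence $\|[Y,Y']\|_k\le C_k\|Y\|_{k+1}\|Y'\|_{k+1}$, so commutators preserve locality.

Write $\lambda=\sqrt\eta$. Let $P$ project on intact walls, and let $E_{\rm act}$ be the restriction of $E$ to that subspace.

**Lemma 2.** *Assume (A1)–(A3) on a finite chain or ring with $N$ driven atoms. Fix $m\ge6$. For small $\eta$ there are an anti-Hermitian $A(t)$ and a Hamiltonian $h(t)$ on the active atoms such that*
$$\|e^{A(t)}\psi(t)-\phi(t)\|\le CNVt\,\lambda^{m+1}.$$
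*Here $\psi$ evolves under $H$, and $\phi$ evolves from $\psi(0)$ under $h$. Both $A/\eta$ and $(h-E_{\rm act})/\Omega$ are local. For $t\ge t_0$, $h$ is real and constant, and*
$$h=E_{\rm act}-\frac\Omega2\sum_{\rm active}\sigma^x_a-\frac{\Omega^2}4\sum_{\rm frozen}\frac1{G_j}+V\eta^3h',\tag{9}$$
*where $h'$ is local and the sums run over driven atoms.*

*Proof.* Set $V=1$ and $u=t/t_0$. Then $\partial_t=\lambda\partial_u$ and $H=E+\lambda^2f(u)Q$, with $Q=-\frac12\sum\sigma^x_j$. Take $A=\sum_{k=2}^m\lambda^kA_k(u)$. The state $e^A\psi$ evolves under
$$\tilde H=e^AHe^{-A}+i\lambda\int_0^1e^{vA}(\partial_uA)e^{-vA}\,dv .$$
Its coefficient of $\lambda^k$ is $[A_k,E]+Y_k$. The Hermitian operator $Y_k$ is built by commutators from $E$, $fQ$, the earlier $A_j$ and their derivatives. By induction it is local, and its terms flip at most $k/2$ atoms.

Consider a term $\sigma^x_TF$ of $Y_k$ that flips some frozen atom. Let $G_T$ be the energy change on flipping $T$ from intact walls, as a function of the active occupations. By (A2) and (A3),
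$$G_T\ge\gamma-mK\eta\ge\gamma/2 .$$
Let $F^0$ be $F$ evaluated on intact walls, and let $P_T$ project the frozen atoms of $T$ on their pattern. Define
$$I=\sigma^x_TP_TF^0/G_T .$$
Then $[I,E]P=-\sigma^x_TFP$ and $I^\dagger P=0$. Set $A_k=\sum(I-I^\dagger)$, summed over all such terms. The coefficient $[A_k,E]+Y_k$ now commutes with $P$. On intact walls it equals the sum $h_k$ of the remaining terms $\sigma^x_TF^0$.

We check that $A_k$ is local. Write $G_T=G_{\rm near}+\sum_{a}v_an_a$, where $a$ runs over the active atoms farther than $r_0$ from $T$. Since $|v_a|\le\sum_{x\in T}|a-x|^{-6}$, a fixed $r_0$ gives $\sum|v_a|\le\gamma/4$. The values of $G_{\rm near}$ are values of $G_T$, so the series
$$\frac1{G_T}=\sum_{l\ge0}\frac{(-\sum_av_an_a)^l}{G_{\rm near}^{\,l+1}}\tag{10}$$
converges geometrically. Its $l$th order adds at most $l+C$ sites to a support. Each added site $a$ carries a factor bounded by $C\sum_{x\in T}w(a-x)$. Equation (8) then gives locality. The same holds for $u$-derivatives, because the coefficients are polynomials in $f$ and its derivatives.

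Put $h=E_{\rm act}+\sum_k\lambda^kh_k$. Every term of positive order touches a driven atom, and conjugation by $e^{vA}$ preserves norms. Taylor's formula therefore bounds the part of $\tilde H$ beyond order $m$ by $CN\lambda^{m+1}$. Since $A(0)=0$, Duhamel's formula gives the stated error.

For $t\ge t_0$ the derivatives vanish, so only even orders remain and all of them are real. The coefficient $h_2$ is the active drive, and $h_4=\frac12P[A_2,Q]P=-\frac14\sum_j1/G_j$. This gives Eq. (9). ∎

**Proof of Theorem 1.** We may assume that $\eta$ is small. By Lemma 1 with $\Theta=\eta^{-p}$, we may switch off the drive outside $\Lambda$ at a cost $C\eta^2$. Lemma 2 with $m\ge6p+3$ adds an error of the same size.

Let $q_j$ project on the flipped state of a frozen atom. Since $q_j\phi=0$,
$$\|q_je^{-A}\phi\|\le\|[q_j,A]\|\le C\eta .$$
This proves the first claim.

An observable on $X$ changes by $O(\eta)$ under conjugation by $e^A$. By (A3), the terms of $h$ acting on $X$ sum to an operator of norm $O(\Omega)$, so the ramp changes the observable by $O(\Omega t_0)=O(\lambda)$.

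For $t\ge t_0$, let $h_X$ collect the terms whose active support is a nonempty subset of $X$. Every other term touching $X$ also contains an active atom outside $X$. By locality, these terms have total norm at most $C\Gamma$. Evolution under $h_X$ keeps the observable on $X$, so Duhamel's formula gives Eq. (2). Equation (9) gives the estimate on $h_X$. ∎

**Averaging over the Rabi cycle.** For Theorems 2 and 3 it suffices to treat $Vt\le d^{14}$, since Eq. (6) is trivial at later times. By Lemma 1 we replace the chain by a ring of $L=d^{28}$ cells. Its size is polynomial in $1/\eta$ and $1/\varepsilon$, so expansions of high enough fixed order have negligible remainders. All constructions are translation invariant.

We now label active atoms by their cell. A sum of terms has *size* $M$ if $\max_a\sum_{Z\ni a}|Z|^k\|Y_Z\|\le C_kM$ for all $k$.

In Eq. (9), expand $1/G_j$ as in Eq. (10), with only the nearest active atom counted as near (the left one in a tie). The other active atoms contribute $O(Vd^{-6})$ to $G_j$.

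- The orders $l=0,1$ are at most quadratic in the occupations. They produce the shift $\chi$, up to $O(J)$, and by Eq. (8) change the pair couplings by a relative $O(\eta^2)$.
- The orders $l\ge2$, summed over the frozen atoms, have size $(\Omega^2/V)\,d\cdot d^{-12}=J\eta^2d^{-5}$.
- In $V\eta^3h'$, the one-atom terms are real and of size $\Omega\eta^2$. The terms on several atoms have size $J\eta^3$.

With $\sigma^z=2n-1$, we obtain, up to a constant,
$$h=h_0+W+R,\qquad h_0=-\tfrac12\sum_a(\Omega'\sigma^x_a+\delta\sigma^z_a),\qquad W=\tfrac14\sum_{a<a'}J_{aa'}\sigma^z_a\sigma^z_{a'} .$$
Here $J_{aa'}=J|a-a'|^{-6}[1+O(\eta^2)]>0$, and $R$ has size $J\eta^2(\eta+d^{-5})$. This defines the parameters in Eq. (3). They are continuous in $\Delta$ because the series converge uniformly.

Choose Pauli operators $\tau$ with $h_0=-\frac\omega2\sum\tau^z_a$ and $\sigma^z=\cos\theta\,\tau^z+\sin\theta\,\tau^x$. Any term splits as $Y=\sum_kY^{(k)}$, with $[h_0,Y^{(k)}]=k\omega Y^{(k)}$. Its components with $k\ne0$ are removed by the generator
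$$\sum_{k\ne0}\frac{Y^{(k)}}{k\omega}=\frac{i\omega}{2\pi}\int_0^{2\pi/\omega}\Big(t-\frac\pi\omega\Big)e^{ih_0t}Ye^{-ih_0t}dt ,$$
which has the same support as $Y$ and norm at most $C\|Y\|/\Omega$.

Iterate this step as in Ref. [4], and bound the remainder as in Lemma 2. A generator of size $\varepsilon$ then brings $h$ to $h_0+D$, with $[h_0,D]=0$ and
$$D=W^{(0)}+D_2+D',\qquad D_2=\sum_{k\ne0}\frac{[W^{(k)},W^{(-k)}]}{2k\omega}.\tag{11}$$
The operator $D'$ has size $J(\varepsilon^2+\eta^3+\eta^2d^{-5})$. Writing $\Pi_{aa'}$ for the swap of two atoms, we have, up to a constant,
$$W^{(0)}=-\tfrac14\sum_{a<a'}J_{aa'}\big[\sin^2\theta\,(1-\Pi_{aa'})-\kappa\,\tau^z_a\tau^z_{a'}\big].\tag{12}$$

From here on, $\phi(t)$ is the transformed state evolved under $D$ alone, with time counted from $t_0$.

During the ramp, the terms of $h$ coupling different atoms have size $J$. For few-atom operators, the ramp and the transformation together therefore act as a uniform rotation by $O(\lambda)$, up to a norm error $O(\varepsilon)$. It follows that few-atom expectations in $\phi(0)$ are within $O(\varepsilon)$ of those in a uniform product state, and that
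$$\|(1-\Pi_{aa'})\phi(0)\|\le C\varepsilon .\tag{13}$$
The Bloch vector of that product state is $(\sin\theta,0,\cos\theta)+O(\lambda)$.

Let $\tau^-=\tau^x-i\tau^y$ and $\mu(t)=\langle\tau^-_a\rangle_{\phi(t)}$. Since $\sum\tau^z_a$ is conserved, the physical density is
$$\langle n(t)\rangle=\tfrac12\big[1+\cos^2\theta+\sin\theta\,{\rm Re}\,(e^{i\omega t}\mu(t))\big]+O(\lambda+\varepsilon).\tag{14}$$

**Proof of Theorem 2.** We have $|\dot\mu|\le CJ$, which gives Eq. (4).

Put $B_0=L^{-1}\sum\tau^-_a$ and $B_{j+1}=i[W^{(0)},B_j]$. For $j\le3$,
$$\|B_j\|\le CJ^j,\qquad \partial_t\langle B_j\rangle=\langle B_{j+1}\rangle+O\big(J^{j+1}(\varepsilon+\eta^2)\big).$$
For $Jt\le1$, Taylor's formula gives
$$\mu(t)=\sum_{j\le2}\frac{t^j}{j!}\langle B_j\rangle_r+O\big(\lambda+\varepsilon+(Jt)^3\big),$$
where $\langle\cdot\rangle_r$ refers to the state with all active atoms in $|r\rangle$.

The swap part of Eq. (12) annihilates that state and commutes with $B_0$. The three coefficients are therefore those generated by the $\tau^z\tau^z$ part alone. That evolution has the exact solution
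$$\sin\theta\prod_{a\ne0}\Big[\cos\frac{\kappa J_{0a}t}2-i\cos\theta\,\sin\frac{\kappa J_{0a}t}2\Big].$$
Each factor has modulus at most 1. Keeping the two nearest neighbors bounds the modulus of the whole expression by $\sin\theta\,[1-\sin^2\theta\sin^2(\kappa J_{01}t/2)]$. Inserting this in Eq. (14) gives Eq. (5). ∎

**Correlations in nearly symmetric states.** Let $\xi_a=\tau^z_a-z_0$, where $z_0$ is the $\tau^z$ polarization of the initial product state. Fix $2\le\ell\le d^3$ and put $q=1-1/\ell$. In a translation-invariant state $\phi$, define
$$\nu=\langle1-\Pi_{01}\rangle,\qquad s=\Big\|\frac1\ell\sum_{r\ge0}q^r\xi_r\,\phi\Big\|,\qquad \alpha^2=s^2+\ell^2\nu+\frac1\ell .$$
On the ring we cut such sums after $L/4$ terms. The resulting errors are exponentially small in $d$, and we omit them.

The next lemma adapts the summation by parts used in the second-order Boltzmann–Gibbs principle for stochastic lattice gases [14].

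**Lemma 3.** *With absolute constants,*
$$\langle\xi_0\xi_1\rangle\ge\tfrac12s^2-C(\ell^2\nu+1/\ell),\tag{15}$$
$$|\langle\xi_0\xi_1\rangle|+|\langle\xi_0\xi_1\xi_2\rangle|\le C\alpha^2,\tag{16}$$
$$|\langle\tau^-_0\xi_1\rangle|+|\langle\tau^-_0\xi_1\xi_2\rangle|\le C\alpha.\tag{17}$$

*Proof.* Let $F$ be Hermitian and act on neither $x$ nor $x+1$. Then $Y=F(\xi_x-\xi_{x+1})$ anticommutes with $\Pi_{x,x+1}$. Hence $Y=\pi Y+Y\pi$, where $\pi=(1-\Pi_{x,x+1})/2$. Since $\|\pi\phi\|^2=\nu/2$,
$$|\langle F(\xi_x-\xi_{x+1})\rangle|\le3\sqrt\nu\,\|F\phi\|.\tag{18}$$
Next, use the identity
$$\xi_x=\frac1\ell\sum_{r\ge0}q^r\xi_{x+r}+\sum_{r\ge0}q^{r+1}(\xi_{x+r}-\xi_{x+r+1}).$$
For Hermitian $F$ acting only to the left of $x$, it gives
$$|\langle F\xi_x\rangle|\le(s+3\ell\sqrt\nu)\|F\phi\|\le C\alpha\|F\phi\|.\tag{19}$$
Applied to the $\tau^x$ and $\tau^y$ parts separately, this proves Eq. (17).

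Now let $g_x$ be either $\xi_x$ or $\xi_{x-1}\xi_x$, and put $\bar g_x=\ell^{-1}\sum_{r\ge0}q^rg_{x-r}$. Squaring the relation $\bar g_1=q\bar g_0+g_1/\ell$ and using translation invariance gives
$$\|\bar g_0\phi\|^2=\langle\bar g_0g_1\rangle+O(1/\ell).\tag{20}$$
Translation invariance also gives $\langle(g_0-\bar g_0)\xi_1\rangle=q\ell\langle\bar g_0(\xi_1-\xi_2)\rangle$. By Eq. (18),
$$|\langle g_0\xi_1\rangle-\langle\bar g_0\xi_1\rangle|\le3\ell\sqrt\nu\,\|\bar g_0\phi\|.\tag{21}$$

For $g_x=\xi_x$ we have $\|\bar g_0\phi\|=s$. Equations (20) and (21) then yield $|\langle\xi_0\xi_1\rangle-s^2|\le3\ell\sqrt\nu\,s+C/\ell$. This proves Eq. (15) and the first bound in Eq. (16).

For $g_x=\xi_{x-1}\xi_x$, apply Eq. (19) with $F=\bar g_0\xi_0$ to Eq. (20). We obtain $\|\bar g_0\phi\|^2\le C\alpha\|\bar g_0\phi\|+C/\ell$, so $\|\bar g_0\phi\|\le C\alpha$. Equations (19) and (21) now give $|\langle g_0\xi_1\rangle|\le C\alpha^2$. ∎

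These bounds extend to non-adjacent sites, because each adjacent swap moves $\phi$ by $\sqrt{2\nu}$. Up to three sites of diameter $r$ can be made adjacent, in any order, at a cost $O(r\sqrt\nu)$. For the same reason, a term with a factor $1-\Pi_{aa'}$ has expectation $O(r\sqrt\nu)$. We also use $\sqrt\nu\le\ell^2\nu+1/\ell$.

**Proof of Theorem 3.** For $\beta\ge2$ we have $\eta^2\le\varepsilon$, so $D'$ has size $J\varepsilon^{3/2}$.

*Structure of $D_2$.* Each term of $D_2$ comes from two overlapping bonds. It acts on at most three atoms, is real symmetric in the $\tau^z$ basis, and conserves $\sum\tau^z$. Its off-diagonal entries therefore only exchange two spins. Such an operator is a combination of

- products of at most three distinct $\xi$'s, and
- operators $1-\Pi_{aa'}$ and $(1-\Pi_{aa'})\tau^z_{a''}$.

The coefficients are bounded by $C/\Omega$ times the product of the two bond strengths. Their sum per cell is $O(J\varepsilon)$, even when weighted by the diameter.

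*Energy bound.* Express Eq. (12) in terms of $\xi$ as well. Let $D_{\rm lin}$ collect the parts of $W^{(0)}+D_2$ that are constant or linear in $\xi$. Both $D$ and $D_{\rm lin}$ are conserved, and hence so is
$$\mathcal E=-\langle D-D_{\rm lin}\rangle/(LJ).$$
Initially, products of two or three distinct $\xi$'s have expectation $O(\varepsilon)$, and Eq. (13) gives $\langle1-\Pi_{aa'}\rangle=O(\varepsilon^2)$. Therefore $\mathcal E=O(\varepsilon^{3/2})$.

At any time, Eqs. (12) and (16) give, since $\kappa<0$,
$$\mathcal E=\sum_{a\ne0}\frac{J_{0a}}{8J}\big[\sin^2\theta\,\langle1-\Pi_{0a}\rangle+|\kappa|\langle\xi_0\xi_a\rangle\big]+O(\varepsilon\alpha^2+\varepsilon^{3/2}).$$
The swap terms are nonnegative. By Eq. (15),
$$\mathcal E\ge c\,(\nu+|\kappa|s^2)-C|\kappa|(\ell^2\nu+1/\ell)-C\varepsilon\alpha^2-C\varepsilon^{3/2},$$
where $c$ and $C$ do not depend on $b$ or $\ell$.

Choose $b\ge\max(1,2C/c)$, so that the term $C\varepsilon s^2$ is absorbed. Then choose $\ell=c'(b\varepsilon)^{-1/2}$, with $c'$ so small that the terms in $\ell^2\nu$ total at most $c\nu/2$. We conclude that
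$$\nu+\varepsilon s^2\le C\varepsilon^{3/2},\qquad \alpha\le C\varepsilon^{1/4}\tag{22}$$
at all times of the evolution under $D$.

*Precession.* We evaluate $\dot\mu=i\langle[D,B_0]\rangle$ term by term.

- Swaps commute with $B_0$.
- $D_{\rm lin}$ gives $i\omega_1\mu$, with a real constant $\omega_1=O(J\varepsilon)$.
- The quadratic and cubic terms in $\xi$ have total weight $O(J\varepsilon)$. They produce the correlations in Eq. (17) and contribute $O(J\varepsilon\alpha)$.
- The terms $(1-\Pi_{aa'})\tau^z_{a''}$ keep their factor $1-\Pi_{aa'}$ and contribute $O(J\varepsilon\sqrt\nu)$.
- $D'$ contributes $O(J\varepsilon^{3/2})$.

By Eq. (22), $|\dot\mu-i\omega_1\mu|\le CJ\varepsilon^{5/4}$. Integrate this, insert it in Eq. (14), and use $\sin^2\theta=\frac23+O(\varepsilon)$. This gives Eq. (6) with $\tilde\omega=\omega+\omega_1$. ∎

**Proof of the Proposition.** Set $\Omega=1$ and add $2V$ per cell to $H$. Label a Cs atom 0, its neighbor on one side 1, and the adjacent flank 2. Each side contributes
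$$h_{1/2}=V(1-n_0n_1)+Vn_1n_2-\tfrac12(\sigma^x_1+\sigma^x_2).$$
For fixed $n_0$, its ground state lies in a tridiagonal $3\times3$ block with off-diagonal entries $-1/\sqrt2$. The diagonal is $(0,V,V)$ for $n_0=1$ and $(V,V,2V)$ for $n_0=0$. Schur complements show that the lowest eigenvalues exceed $-0.17$ and $V-0.78$, respectively. Thus
$$h_{1/2}\ge-0.17+(V-0.61)(1-n_0).$$

Let $z=1-\langle n_{\rm Cs}\rangle$. The remaining contributions per cell are bounded below as follows:

- the Cs drive by $-\sqrt{z(1-z)}$;
- the active drive by $-1/2$;
- the flank–active bonds by 0;
- the tails by $-2[\zeta(6)-1]V>-0.11$.

The initial energy comes only from the tails. Each cell has four excited atoms and three excited pairs at distance 2, while the excited pairs at distance 3 attract. The energy per cell is therefore at most $V(3/64+4\sum_{r\ge4}r^{-6})<0.15$.

Energy conservation and translation invariance now give
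$$4.75\,z-\sqrt{z(1-z)}\le1.10 .$$
The left side is convex, vanishes at $z=0$, and exceeds $1.11$ at $z=1/3$. Hence $z<1/3$. ∎
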